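% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoRunningHeads \magnification=1200 \TagsOnRight \NoBlackBoxes
\define\divi{\operatorname{div}}
\define\ord{\operatorname{ord}}
\define\Alb{\operatorname{Alb}}
\define\Pic{\operatorname{Pic}}
\topmatter
\title Closed symmetric differentials of the 1st kind in all degrees \endtitle
\endtopmatter
\document

\noindent {\bf Abstract:} Bogomolov and De Oliveira proved that a symmetric 2-differential of the 1st kind and rank 2 on a projective manifold comes from a finite quotient of an abelian variety and makes the fundamental group infinite. We treat every degree $m$, in rank $m$, on compact K\"ahler manifolds. On a finite unramified cover each foliation of the differential is a fibration or is defined by a closed logarithmic 1-form. The differential comes from a finite quotient of a torus unless one of the fibrations takes part in an abelian relation, and the fundamental group is infinite unless all the foliations are fibrations over $\Bbb P^1$. Exceptions do occur: for each $m\ge 3$ we construct an example on a simply connected projective surface. Finally, in degree 2 on projective manifolds, we describe the closed differentials of rank 2 without assuming that they are of the 1st kind.

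\head 0. Introduction\endhead

This article studies the constraints that a closed symmetric differential places on the manifold carrying it. Following [BoDeO13], a differential $w\in H^0(X,S^m\Omega^1_X)$ is {\it closed} if it equals $df_1\cdots df_m$, with $f_i$ holomorphic, near some point. It is {\it of the 1st kind} if this holds near every point, and it has {\it rank} $m$ if the $m$ foliations $df_i=0$ are distinct. The main result of [BoDeO13], theorem 3.2 there, concerns the 1st kind in degree and rank 2 on a projective manifold. It says that $w$ is induced from a cyclic or dihedral quotient of an abelian variety, and that $\pi_1(X)$ has a subgroup of finite index with infinite abelianization.

In degree 2 the factors $df_i$ are unique up to constants. For $m\ge 3$ this can fail because of {\it abelian relations}, that is, linear relations between closed 1-forms defining the foliations. When there are none, [BoDeO14, corollary 1.2] writes $w$ on a finite cover as a product of twisted closed 1-forms. The local equations for being closed in degree 3 are studied in [BuZa15]. We know of no earlier global result on differentials of the 1st kind that allows abelian relations. Our main theorem allows them. In it, $X_w\to X$ is the finite unramified cover on which the foliations of $w$ can be numbered, and a foliation is {\it transcendental} if it is not a fibration over a curve.

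\proclaim{Theorem 3.3} Let $X$ be a compact K\"ahler manifold and let $w\in H^0(X,S^m\Omega^1_X)$, $m\ge2$, be of the 1st kind and of rank $m$.

i) There is a finite unramified Galois cover $\pi:X'\to X$ with
$$\pi^*w=\psi_1\cdots\psi_k\,v.$$
The $\psi_i$ are closed 1-forms, with at most logarithmic poles, defining the transcendental foliations. The factor $v$ is a holomorphic symmetric differential of degree $m-k$ whose foliations are fibrations.

ii) Suppose that no fibration among the foliations of $w$ takes part in an abelian relation. Then the cover can be chosen so that $\pi^*w$ is a product of $m$ holomorphic 1-forms and the Galois group $G$ is a group of monomial matrices preserving $z_1\cdots z_m$. There is a commutative diagram of holomorphic maps
$$\CD X' @>a_{X'}>> \Alb(X')\\ @V\pi VV @VVV\\ X @>>> \Alb(X')/G\endCD$$
and $\pi^*w=a_{X'}^*\omega$ for a $G$-invariant symmetric differential $\omega$ on $\Alb(X')$.

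iii) The group $\pi_1(X)$ has a normal subgroup of finite index with infinite abelianization, unless all of the following hold:

\noindent (a) the $m$ foliations are fibrations of $X_w$ over $\Bbb P^1$;

\noindent (b) they have a nonzero abelian relation;

\noindent (c) a component of the zero divisor of $w$ on $X_w$ is invariant by two of them.

\noindent If (a) holds, then $\pi_1(X_w\setminus E)$ has such a subgroup for some divisor $E$ which lies in fibers of one of the fibrations and contains no whole fiber.
\endproclaim

The hypothesis of ii) holds when no foliation is a fibration, whatever the abelian relations are. It also holds when there are no abelian relations, and so always for $m=2$. In that case $G$ is cyclic or dihedral, and we recover the theorem of [BoDeO13], now for K\"ahler manifolds.

One would like to remove the exceptions in ii) and iii). This is impossible in every degree above 2.

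\proclaim{Theorem 3.4} For every $m\ge3$ there is a simply connected smooth projective surface carrying a symmetric $m$-differential of the 1st kind and of rank $m$.
\endproclaim

So 2 is the largest degree in which the 1st kind and maximal rank force an infinite fundamental group. In degree 2 we can also go in another direction and drop the assumption of being of the 1st kind. The local factors of a closed 2-differential may have infinite monodromy and essential singularities ([BoDeO13, section 2.1], [BoDeO14]). We show that on a projective manifold neither can happen.

\proclaim{Theorem 3.5} Let $X$ be a projective manifold, let $w\in H^0(X,S^2\Omega^1_X)$ be closed of rank 2, and let $X^\circ$ be the open set where $w$ is of the 1st kind. There is a generically finite Galois morphism $\pi:X'\to X$ from a projective manifold, unramified over $X^\circ$ and with cyclic or dihedral group $G$, such that one of the following holds:

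1) $\pi^*w=\mu_1\mu_2$ with $\mu_i\in H^0(X',\Omega^1_{X'})$;

2) $\pi^*w=(u+p^*\varphi)\,p^*\mu$, where $p:X'\to C$ is a map onto a curve of genus $\ge1$, the 1-forms $u$ on $X'$ and $\mu$ on $C$ are holomorphic, and $\varphi$ is a meromorphic 1-form on $C$.

\noindent In both cases $w$ is induced by a rational map from $X$ to a finite quotient of an abelian variety, and $\pi_1(X^\circ)$ has a normal subgroup with quotient $G$ and infinite abelianization.
\endproclaim

The proof of theorem 3.3 starts by giving a transverse affine structure to a foliation that takes part in an abelian relation. On projective varieties such a structure is obtained by Fazoli and Pereira [FaPe26, section 5]. For a transcendental foliation, the abelian relations then satisfy an equation with constant coefficients, as they do for the webs with an infinitesimal automorphism in [MPP06]. The new point is that each $f_i$ becomes an entire function, without critical points, of the affine coordinate. This leaves room only for logarithmic poles. The examples of theorem 3.4 were suggested by Campana's multiple fibers whose multiplicities have no common divisor [Ca05]. Theorem 3.5 combines the structure theory of transversely affine foliations ([CoPe14], [LPT16]) with [BoDeO13, theorem 3.3].

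We do not classify the differentials satisfying (a), (b) and (c), and we prove theorem 3.5 only for projective manifolds. We also leave aside ranks smaller than the degree; for rank 1 see [BoDeO11].

\head 1. Preliminaries\endhead

Manifolds are connected and $n=\dim X$. If $X$ is K\"ahler, $\kappa$ denotes a K\"ahler class. A {\it unit} is a nowhere vanishing holomorphic function. A {\it fibration} is a holomorphic map with connected fibers onto a compact Riemann surface.

Until section 3.3, $w$ is of the 1st kind and has degree and rank $m\ge2$. A {\it decomposition} of $w$ on an open set is an identity
$$w=df_1\cdots df_m \tag 1.1$$
with $f_i$ holomorphic. In a decomposition {\it at} $x$ the $f_i$ are germs vanishing at $x$. By unique factorization, the foliations $df_i=0$ depend only on $w$, up to order. Their orderings form an unramified cover of $X$, and $X_w$ is one of its components. It is Galois over $X$ and carries global foliations $\Cal F_1,\dots,\Cal F_m$. We call $w$ {\it split} if $X_w=X$, and we then number all decompositions accordingly.

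A {\it first integral} of $\Cal F_i$ is a meromorphic function $g$ with $dg\wedge df_i=0$. Then $dg=g'df_i$, and $g'$ is again a first integral. The next lemma is a form of the factorization theorem of [MaMo80].

\proclaim{Lemma 1.1} Let $f$ be a nonconstant holomorphic germ vanishing at $x$, and write $f=h^d$ with $d$ maximal. Every meromorphic germ $g$ with $dg\wedge df=0$ has the form $\gamma(h)$, with $\gamma$ a meromorphic germ in one variable.
\endproclaim

\demo{Proof} The multiplicities of the components of $\divi h$ are coprime, so the Milnor fibers of $h$ are connected. The function $h$ is constant on each polar component of $g$, so near $x$ the poles of $g$ lie in $h^{-1}(0)$. Hence $g$ is constant on the Milnor fibers, and $g=\gamma(h)$ with $\gamma$ holomorphic on a punctured disc. Restriction to a curve through $x$ not contained in $h^{-1}(0)$ shows that $\gamma$ is meromorphic at $0$.
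\enddemo

Suppose that $X$ is compact. By the lemma, a nonconstant global first integral of $\Cal F_i$ is a holomorphic map to $\Bbb P^1$, and its Stein factorization exhibits $\Cal F_i$ as a fibration. Thus $\Cal F_i$ is {\it transcendental} exactly when all its global first integrals are constant. This property persists on finite covers, as one sees from the characteristic polynomial of a first integral on the cover.

\proclaim{Definition 1.2} An abelian relation at a point is an $m$-tuple $(\alpha_1,\dots,\alpha_m)$ of germs of closed holomorphic 1-forms with $\alpha_j\wedge df_j=0$ and $\sum\alpha_j=0$. We write $A_i$ for the space of their $i$-th components at a general point. The foliation $\Cal F_i$ takes part in an abelian relation if $A_i\ne0$.
\endproclaim

If $w=d\tilde f_1\cdots d\tilde f_m$ is a second decomposition, then
$$d\tilde f_j=g_j\,df_j,\qquad \prod_j g_j=1, \tag 1.2$$
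where $g_j$ is a first integral of $\Cal F_j$. So $(dg_j/g_j)_j$ is an abelian relation at general points. In particular $df_i$ is unique up to a constant when $A_i=0$.

We write $\Bbb C_\rho$ for the local system of a character $\rho$ of $\pi_1(X)$. The following known facts will be used, for $X$ compact K\"ahler.

\smallskip
(A) (Hodge theory.) A holomorphic line bundle with zero real Chern class has a unitary flat structure $\Bbb C_\rho$. A nonzero holomorphic 1-form with values in it is closed for this structure, and its class in $H^1(X,\Bbb C_\rho)$ is nonzero.

(B) ([Be92], [Si93]; for K\"ahler manifolds [Ca01], [Dz08].) If $\rho$ has infinite order and $H^1(X,\Bbb C_\rho)\neq0$, then $\rho$ is trivial on the smooth fibers of some fibration of $X$.

(C) ([Gh00], after Jouanolou.) A codimension one foliation of $X$ with infinitely many compact invariant hypersurfaces has a nonconstant meromorphic first integral.

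(D) ([De87, 1.12--1.13].) The local system of a polarizable complex variation of Hodge structure on a smooth algebraic curve is semisimple, and its irreducible summands underlie such variations. In particular its subsystems of rank 1 are unitary.

\head 2. The foliations of a differential of the 1st kind\endhead

In this section $w$ is split and the index $i$ is fixed.

\subhead 2.1 The differential equation of the abelian relations\endsubhead

The first lemma uses Abel's classical method of elimination (see [PePi15]). We give the proof because we need the coefficients to be meromorphic across the locus where the web degenerates.

\proclaim{Lemma 2.1} Let $U$ be a coordinate ball with a decomposition (1.1), and put $f=f_i$. There is an operator
$$L=\partial_f^r+a_1\partial_f^{r-1}+\dots+a_r,$$
whose coefficients are first integrals of $\Cal F_i$, meromorphic on $U$, such that
$$A_i=\{y(f)\,df:\ Ly=0\}$$
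at every point outside a proper analytic subset of $U$. The order $r=\dim A_i$ does not depend on $U$.
\endproclaim

\demo{Proof} Let $K$ be the field of meromorphic functions on $U$. At a general point an abelian relation reads $\sum y_j\,df_j=0$, with $y_j$ a function of $f_j$. Put $Y=(y_j^{(l)})$, where $1\le j\le m$ and $0\le l\le m-2$.

Consider the derivation of the symmetric algebra of $\Omega^1_U$ that is $d$ on functions and kills the differentials of the coordinates. Applying it $m-1$ times to the relation expresses $\sum y_j^{(m-1)}(df_j)^m$ linearly in $Y$, with holomorphic coefficients. The $(df_j)^m$ are independent over $K$, being $m$-th powers of $m$ pairwise nonproportional linear forms. Hence each $y_j^{(m-1)}$ is a fixed $K$-linear function of $Y$. The abelian relations are therefore the solutions of a system
$$\nabla Y=0,\qquad \sum_j y_j\,df_j=0,$$
where $\nabla$ is a meromorphic connection on $K^{m(m-1)}$.

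Let $V_0$ be the subspace on which the second equation holds and the curvature of $\nabla$ vanishes. Let $V_{l+1}$ be the kernel of the $K$-linear map on $V_l$ that sends $Y$ to $\nabla Y$ modulo $V_l$. This decreasing sequence stabilizes at a subspace $V$, on which $\nabla$ induces a flat connection. At general points every solution lies in each $V_l$, by induction. So the solutions are exactly the horizontal sections of $V$.

Let $\ell_0\in V^*$ be the coordinate $y_i$. Choose a meromorphic vector field $\xi$ with $\xi f=1$ and set $\ell_j=\nabla_\xi^j\ell_0$. On horizontal sections $\ell_j(Y)=y_i^{(j)}$. The first $K$-linear relation $\ell_r+a_1\ell_{r-1}+\dots+a_r\ell_0=0$ gives an equation of order $r$ satisfied by all the $y_i$. Since $\ell_0,\dots,\ell_{r-1}$ are independent, the $y_i$ span a space of dimension at least $r$, so they are all of its solutions. The $a_j$ are then quotients of Wronskian determinants of functions of $f$, hence first integrals. Finally $r$ is the same on overlapping balls, and $X$ is connected.
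\enddemo

\subhead 2.2 Transcendental foliations and local systems\endsubhead

\proclaim{Proposition 2.2} Suppose that all global first integrals of $\Cal F_i$ are constant. Then $\Cal F_i$ is defined by a closed meromorphic 1-form $\psi$ with coefficients in a local system $\Bbb C_\rho$ on $X$, with the following property. For every $x\in X$ and every decomposition at $x$, with $f_i=h^d$ as in lemma 1.1, one has near $x$ either
$$\psi=(\text{unit})\cdot df_i \tag 2.1$$
or
$$\psi=u(h)\,\frac{dh}h,\qquad u \text{ holomorphic},\ u(0)\ne0. \tag 2.2$$
\endproclaim

\demo{Proof} If $A_i=0$, the forms $df_i$ agree up to constants and we take $\psi=df_i$. Assume $r\ge1$, and keep the notation of lemma 2.1. A {\it transverse differential} of degree $l\geq 1$ will mean a meromorphic section of $S^l\Omega^1_X$ on $X$ that is locally of the form $g\,(df)^l$, with $g$ a first integral.

\smallskip
{\it Step 1: an affine coordinate.} We define at general points a local first integral $\zeta$, unique up to $\zeta\mapsto\alpha\zeta+\beta$.

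If there is a nonzero transverse differential $\theta=g\,(df)^l$, fix one and require $(d\zeta)^l$ to be a nonzero constant multiple of $\theta$.

If there is none, take a basis $y_1df,\dots,y_rdf$ of $A_i$, let $W$ be the Wronskian of the $y_j$ with respect to $f$, and put $N=r(r+1)/2$. The expression $W(df)^N$ is unchanged when $f$ is replaced by another transverse coordinate, and a change of basis multiplies it by a constant. Require $(d\zeta)^N$ to be a nonzero constant multiple of it.

In both cases $\zeta$ is a nonconstant solution of
$$\zeta''=b\,\zeta', \tag 2.3$$
where $b$ is a first integral meromorphic on all of $U$. Indeed $b=g'/(lg)$ in the first case and $b=-a_1/N$ in the second.

\smallskip
{\it Step 2: $f$ is an entire function of $\zeta$.} Put $s=\zeta'$ and write $df=e^{P}d\zeta$, so that $P=-\log s$. The forms $y\,d\zeta$ in $A_i$ are given by the solutions of $\Lambda y=0$, where
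$$\Lambda y=s^{-r-1}L(sy)=(\partial_\zeta^r+q_1\partial_\zeta^{r-1}+\dots+q_r)\,y .$$
Set $q_{r+1}=\Lambda(\partial_\zeta P)$.

The operator $\Lambda$ depends only on $A_i$ and $\zeta$. By (1.2), a change of decomposition adds an element of $A_i$ to $dP$, so it does not affect $q_{r+1}$. Replacing $\zeta$ by $\alpha\zeta+\beta$ multiplies $q_j$ by $\alpha^{-j}$. Therefore the expressions
$$\theta_j=q_j\,(d\zeta)^j=q_js^j\,(df)^j,\qquad 1\le j\le r+1,$$
are independent of all choices.

They are also meromorphic on $U$. Since $s'/s=b$, the operators $s^{-1}Ls$ and $s^l\partial_\zeta^l$ are monic in $\partial_f$ and have coefficients meromorphic on $U$. With $q_0=1$ we have
$$s^{-1}Ls=\sum_{j=0}^r q_js^j\,(s^{r-j}\partial_\zeta^{r-j}),$$
which shows by induction that $q_js^j$ is meromorphic for $j\le r$. Moreover $q_{r+1}s^{r+1}=-L(b)$. So each $\theta_j$ is a transverse differential.

In the second case of step 1 all the $\theta_j$ vanish. In the first case $\theta_j^l/\theta^j$ is a global first integral, hence a constant. Either way all the $q_j$ are constants. Thus $P$ solves the equation $\Lambda\partial_\zeta P=q_{r+1}$, which has constant coefficients, and $P$ is an entire function of $\zeta$. We conclude that
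$$f=\Phi(\zeta),\qquad \Phi \text{ entire},\qquad \partial_\zeta\Phi=e^P \text{ nowhere zero}. \tag 2.4$$

\smallskip
{\it Step 3: the form $d\zeta$ at an arbitrary point $x$.} Take a decomposition at $x$, with $f=h^d$. By lemma 1.1, $b$ is a meromorphic function of $h$. So (2.3) is a linear equation without singularities on a small punctured $h$-disc. A solution $\zeta$ continues along all paths in this disc, and the identity $\Phi(\zeta)=h^d$ persists. One turn around the origin changes $\zeta$ into $\alpha\zeta+\beta$, so
$$\Phi(\alpha\zeta+\beta)=\Phi(\zeta)$$
identically. If $\alpha\neq1$, the derivative of $\Phi$ vanishes at the fixed point of this affine map, contrary to (2.4). Hence $\alpha=1$.

Suppose $\beta=0$. Then $\zeta$ is single valued. It takes each value at most $d$ times, since $\zeta$ determines $h^d$, so it is meromorphic at $h=0$. A pole would make the nonconstant entire function $\Phi$ tend to $0$ at infinity. So $\zeta$ is holomorphic, and $d\zeta=e^{-P(\zeta)}df$ has the form (2.1).

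Suppose $\beta\ne0$. Then $z=\exp(2\pi\sqrt{-1}\,\zeta/\beta)$ is single valued and has no zeros on the punctured disc. By periodicity $h^d=\Phi(\zeta)$ is a function of $z$, so again $z$ is meromorphic at $h=0$. Its order there is 1, by the argument principle. Hence $d\zeta$, a constant multiple of $dz/z$, has the form (2.2).

Thus $d\zeta$ is a single valued meromorphic germ at every point, and it is unique up to a constant factor. These germs define $\psi$ and $\Bbb C_\rho$.
\enddemo

\noindent Example: (poles occur) Let $C$ be the curve $y^2=x^8-1$, of genus 3, and let $A$ be an elliptic curve with flat coordinate $z$. On $C\times A$ consider
$$\align w&=\frac{x\,dx}y\cdot dz\cdot\Bigl(dz+\frac{dx}x\Bigr)\\
&=\frac{dx}y\cdot e^{-z}dz\cdot d(xe^z)=-\frac{x^2dx}y\cdot e^{z}dz\cdot d(x^{-1}e^{-z}).\endalign$$
The last two expressions show that $w$ is of the 1st kind where $x\neq\infty$ and where $x\ne0$. A general leaf of the third foliation meets $C\times\{0\}$ in infinitely many points, so this foliation is transcendental. On any finite cover, the closed meromorphic forms defining it are therefore the constant multiples of $dz+dx/x$. So $w$ never becomes a product of holomorphic 1-forms.

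\subhead 2.3 Fibrations and their exponents\endsubhead

Now let $X$ be compact and let $\Cal F_i$ be a fibration $p:X\to C$. Take a decomposition at a point $x$ of the fiber over $c$. By lemma 1.1, near $x$ we have
$$\divi f_i=\lambda\,p^*(c)$$
for a positive rational number $\lambda$, which we call an {\it exponent} at $x$. The same decomposition gives the same exponent at the nearby points of the fiber.

If a component of multiplicity $e$ of the fiber passes through $x$, then $\lambda e$ is an integer. Hence there is a least exponent $\lambda_c$ over all points of the fiber and all decompositions. We have $\lambda_c=1$ if the fiber is smooth and $w$ does not vanish on all of it. Choose a meromorphic 1-form $\sigma\ne0$ on $C$ and define the $\Bbb Q$-divisor
$$\Delta=\divi\sigma+\sum_{c\in C}(1-\lambda_c)\,c. \tag 2.5$$
We say that the exponents are {\it coherent} if each fiber has only one exponent.

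\proclaim{Lemma 2.3} i) For every decomposition, $\divi(p^*\sigma/df_i)\le p^*\Delta$. Equality holds if the exponents are coherent.

ii) If the exponents are not coherent, then $A_i\ne0$, and some component of the zero divisor of $w$ is invariant by $\Cal F_i$ and by another $\Cal F_j$.

iii) If $\deg\Delta\ge0$, there is a divisor $E$, lying in fibers of $p$ and containing no whole fiber, such that $\pi_1(X\setminus E)$ has a normal subgroup of finite index with infinite abelianization. If the exponents are also coherent, one can take $E=\emptyset$.
\endproclaim

\demo{Proof} i) Both forms have order zero along a hypersurface on which $p$ is nonconstant. Along a component of multiplicity $e$ of $p^*(c)$, their orders are $e\ord_c\sigma+e-1$ and $\lambda e-1$. The difference is $e(\ord_c\sigma+1-\lambda)$, and $\lambda\ge\lambda_c$.

ii) The points of a fiber at which a given exponent occurs form an open subset of the fiber. Since the fiber is connected, some point has two decompositions with different exponents. In (1.2), the function $g_i$ then has nonzero order along a branch $D$ of the fiber. So $A_i\neq0$, and some other $g_j$ has nonzero order along $D$, which makes $D$ invariant by $\Cal F_j$. One of $df_i$ and $d\tilde f_i$ vanishes along $D$, and hence so does $w$.

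iii) Let $n_c$ be the denominator of $\lambda_c$. Then $\lambda_c\ge1/n_c$, so
$$2g(C)-2+\sum_c(1-1/n_c)\ge\deg\Delta\ge0 .$$
Hence the orbifold $(C,(n_c))$ has a finite orbifold covering by a curve of genus $\ge1$.

Let $E$ be the union, over all $c$, of the components of $p^*(c)$ whose multiplicity is not divisible by $n_c$. A component through a point where the exponent $\lambda_c$ occurs is not in $E$. So $E$ contains no whole fiber, and it is empty in the coherent case. The map $X\setminus E\to C$ has connected general fibers, and its multiplicities over $c$ are divisible by $n_c$. It therefore induces a surjection of $\pi_1(X\setminus E)$ onto the orbifold fundamental group, which proves iii).
\enddemo

\head 3. Global geometric properties\endhead

\subhead 3.1 1st kind of rank $m$\endsubhead

We first remove the twist from the forms of proposition 2.2. In the next two statements $X$ is compact K\"ahler, $w$ is split and $\Cal F_i$ is transcendental.

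\proclaim{Proposition 3.1} The form $\psi$ of proposition 2.2 can be chosen so that $\rho$ has finite order.
\endproclaim

\demo{Proof} If $\psi$ has no poles, we replace the flat structure of $\Cal O\otimes\Bbb C_\rho$ by the unitary one. By (A) the form stays closed and has a nonzero class. Its local representatives are multiplied by units, so (2.1) still holds. If $\psi$ has poles, we make no change. Now suppose that $\rho$ has infinite order.

\smallskip
{\it Claim: there is a fibration $p:X\to C$ such that $\rho$ is trivial on the smooth fibers and the poles of $\psi$ lie in fibers.}

If there are no poles, this is (B). Otherwise let $D=\bigcup D_j$ be a connected component of the polar set, and let $\tilde D$ be the disjoint union of resolutions of the $D_j$. By (2.2), the residue of $\psi$ is a nowhere zero flat section of $\Bbb C_\rho$ on the smooth part of $D$. Hence $\rho$ is trivial on $\tilde D$.

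We use the following remark twice. Let $\epsilon\in H^1(X,\Bbb R)$ vanish on $\tilde D$, and write $\epsilon=[\operatorname{Re}\vartheta]$ with $\vartheta$ a holomorphic 1-form. Then $\vartheta$ pulls back to zero on $\tilde D$, so its local primitives are locally constant on $D$. Those that vanish on $D$ glue to a holomorphic function $t$ on a neighborhood of $D$, with $dt=\vartheta$. In particular $\epsilon$ vanishes on a neighborhood of $D$.

First take $\epsilon=\log|\rho|$. It follows that near $D$ we can choose local representatives of $\psi$ that differ by constants of modulus 1. By (2.2), the residues of one representative along the branches of $D$ all have the same argument. Multiplying by constants of modulus 1, we make all residues positive, and then the representatives agree. So $\rho$ is trivial on a neighborhood $N$ of $D$. There $\psi$ is an ordinary closed logarithmic form, with residue divisor $R=\sum r_jD_j$, $r_j>0$. By the residue theorem, $R$ has class zero in $H^2(N,\Bbb R)$.

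Next, since $\rho$ has infinite order, the image of $H_1(\tilde D,\Bbb Z)$ in $H_1(X,\Bbb Z)$ has infinite index. So the remark applies to some $\epsilon\neq0$ and, after shrinking $N$, gives a nonconstant function $t$ on $N$. Write $\divi t=D'+D''$, where $D'$ is supported on $D$ and $D''\ge0$ has no component in $D$. Then
$$D''\cdot R\cdot\kappa^{n-2}=-D'\cdot R\cdot\kappa^{n-2}=0,$$
so $D''$ does not meet $D$. Thus $D$ is a compact connected component of $t^{-1}(0)$, and $t$ maps a smaller neighborhood of $D$ properly onto a disc. (Compare [To00].)

By (C) and lemma 1.1, the foliation $\vartheta=0$ is a fibration $p$, and $D$ is the support of one of its fibers. The nearby fibers lie in $N$, so $\rho$ is trivial on them, and hence on all smooth fibers. The other polar components of $\psi$ miss $D$, so they lie in fibers. The claim is proved.

\smallskip
Remove from $C$ the critical values of $p$ and the images of the poles, and call the rest $C^\circ$. Over $C^\circ$ the character $\rho$ descends to a character $\bar\rho$ of $\pi_1(C^\circ)$, which has infinite order. The classes of the restrictions of $\psi$ to the fibers form a flat section of $R^1p_*\Bbb C\otimes\Bbb C_{\bar\rho}$.

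Suppose that this section is nonzero. We apply an argument of Deligne. The system $\Bbb C_{\bar\rho^{-1}}$ embeds in $R^1p_*\Bbb C$, which is defined over $\Bbb Z$ and polarized by $\kappa$. So the values of $\bar\rho^{-1}$ are algebraic integers, and all Galois conjugates of $\bar\rho^{-1}$ also occur in $R^1p_*\Bbb C$. They are unitary by (D). By Kronecker's theorem the values of $\bar\rho$ are roots of unity. Since $\pi_1(C^\circ)$ is finitely generated, $\bar\rho$ has finite order, a contradiction.

So $\psi$ restricts on each fiber over $C^\circ$ to an exact holomorphic form, that is, to zero. Then $\Cal F_i$ is the fibration $p$, contrary to the hypothesis.
\enddemo

\proclaim{Lemma 3.2} If $\rho$ is trivial, then $b_1(X)>0$.
\endproclaim

\demo{Proof} This is clear if $\psi$ is holomorphic. Otherwise, by (2.2), the residue divisor of $\psi$ is $\sum_{j=1}^l c_jR_j$. Here $c_j\in\Bbb C^*$, and the $R_j$ are effective integral divisors supported on the distinct connected components of the polar set. The class of $\sum c_jR_j$ is zero. Hence $l\ge2$, and $R_j\cdot R_{j'}\cdot\kappa^{n-2}=0$ for all $j,j'$. By the Hodge index theorem the classes of the $R_j$ are proportional.

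Suppose $b_1(X)=0$. After rescaling the $R_j$ and the $c_j$, there are meromorphic functions $g_j$ with $\divi g_j=R_j-R_1$, and $\sum c_j=0$. The form $\psi-\sum c_j\,dg_j/g_j$ is holomorphic, hence zero. The function $g_2$ is a nonconstant holomorphic map to $\Bbb P^1$. Its general fibers miss $R_1$, so each $g_j$ is locally constant on them. Thus $\psi\wedge dg_2=0$, and $\Cal F_i$ is not transcendental.
\enddemo

We can now prove the main theorem, stated in the introduction.

\demo{Proof of theorem 3.3} Number the foliations on $X_w$ so that $\Cal F_1,\dots,\Cal F_k$ are the transcendental ones.

\smallskip
i) By proposition 3.1 there is a finite unramified Galois cover $\pi:X'\to X$, dominating $X_w$, on which the forms $\psi_1,\dots,\psi_k$ are untwisted. Put $v=\pi^*w/(\psi_1\cdots\psi_k)$. By (2.1) and (2.2), locally
$$v=(\text{unit})\cdot\prod_{i\in I}f_i\cdot df_{k+1}\cdots df_m, \tag 3.1$$
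where $I$ is the set of $i\le k$ such that $\psi_i$ has a pole at the point considered. So $v$ is holomorphic, and its foliations are the fibrations $p_i:X'\to C_i$, $i>k$.

\smallskip
ii) For $i>k$ we have $A_i=0$, so the local forms $df_i$ agree up to constants. They generate a flat line bundle $M_i\subset\Omega^1_{X'}$. By (3.1), $v$ is a nonzero holomorphic section of the flat bundle $\bigotimes_{i>k}M_i$, which is understood to be trivial if $k=m$. On a compact K\"ahler manifold such a section has no zeros. Hence this bundle is trivial and, by (3.1) again, no $\psi_i$ has poles.

We show that each $M_i$ is torsion. Let $\sigma_i$ and $\Delta_i$ be as in (2.5). By lemma 2.3 the exponents are coherent, and the meromorphic section $p_i^*\sigma_i$ of $M_i$ has divisor $p_i^*\Delta_i$. Since $M_i$ is flat, $\deg\Delta_i=0$. Choose $N\geq1$ such that all the $N\Delta_i$ are integral. The point $(\Cal O(N\Delta_i))_{i>k}$ lies in the kernel of
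$$\prod_{i>k}\Pic^0(C_i)\to\Pic^0(X'),\qquad (L_i)\mapsto\bigotimes p_i^*L_i .$$
The differential of this homomorphism is complex conjugate to the map $(\beta_i)\mapsto\sum p_i^*\beta_i$ on holomorphic 1-forms. A nonzero element in the kernel of that map would be an abelian relation among the fibrations, and there is none. So the homomorphism has finite kernel, and the $M_i$ are torsion.

Enlarge the Galois cover so that the $M_i$ become trivial. Let $\mu_i$ be a generator of $M_i$ for $i>k$, and put $\mu_i=\psi_i$ for $i\le k$. For every local decomposition, $\mu_i$ is a unit times $df_i$. So $\pi^*w/(\mu_1\cdots\mu_m)$ is a nonzero constant, which we absorb in $\mu_1$.

A deck transformation carries decompositions to decompositions. It therefore sends each $\mu_i$ to a unit, hence a constant, times some $\mu_j$. This gives a representation of the Galois group by monomial matrices preserving $z_1\cdots z_m$. Divide $X'$ by its kernel; the $\mu_i$ descend, and the new Galois group $G$ is as stated. The group $G$ acts on $\Alb(X')$ by affine maps, and $a_{X'}$ is equivariant. This gives the diagram, and $\omega$ is the product of the 1-forms on $\Alb(X')$ that induce the $\mu_i$.

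\smallskip
iii) If $k\ge1$, then $b_1(X')>0$ for the cover of i), by lemma 3.2. So assume that all the foliations are fibrations $p_i:X_w\to C_i$. If some $C_i$ has positive genus, then $b_1(X_w)>0$. This leaves case (a).

By lemma 2.3 i), the meromorphic function $\bigl(\prod_ip_i^*\sigma_i\bigr)/w$ on $X_w$ has divisor at most $\sum_i p_i^*\Delta_i$. Intersecting with $\kappa^{n-1}$ gives
$$0\le\sum_i(\deg\Delta_i)\,F_i\cdot\kappa^{n-1},$$
where $F_i$ is a fiber of $p_i$. Hence $\deg\Delta_i\ge0$ for some $i$, and lemma 2.3 iii) provides $E$. If (b) or (c) fails, the exponents are coherent by lemma 2.3 ii). Then $E=\emptyset$, so a finite unramified cover of $X$ has $b_1>0$, and so does its Galois closure.
\enddemo

\subhead 3.2 Simply connected examples\endsubhead

When the exponents are not coherent, a fiber can be divisible by 2 near some of its points and by 3 near the others. This is enough to make a differential of the 1st kind, but the fundamental group need not detect it.

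We use a theorem of Nori [No83, proposition 3.27], in the following special case. Let $\Gamma+H$ be a simple normal crossings divisor on a smooth projective surface $S$, and suppose that each component of $H$ has positive self-intersection. Then the kernel of $\pi_1(S\setminus(\Gamma\cup H))\to\pi_1(S\setminus\Gamma)$ is abelian.

\demo{Proof of theorem 3.4} Put $g(t)=t+t^{-1}$. It has simple zeros at $\pm\sqrt{-1}$, simple poles at $0$ and $\infty$, and critical values $\pm2$. Let $B\subset\Bbb P^1$ be the set of its zeros and poles. The differential will be
$$w=\frac{dt_1}{t_1}\cdots\frac{dt_m}{t_m},$$
on a surface on which
$$g(t_1)\cdots g(t_m)=1. \tag 3.2$$

\smallskip
{\it Step 1: a simply connected surface satisfying (3.2).} Let $V\subset(\Bbb P^1)^m$ be the ample divisor $\prod(t_i^2+1)=\prod t_i$, of multidegree $(2,\dots,2)$. At a point of $V$, let $I$ be the set of indices with $g(t_i)=0$ and $J$ the set of indices with $g(t_j)=\infty$.

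The sets $I$ and $J$ are both empty or both nonempty. If they are empty, $V$ is smooth at the point, because $\pm2^m\ne1$. Otherwise $V$ has a local equation
$$u\prod_{i\in I}x_i=\prod_{j\in J}x_j,$$
where $x_i=g(t_i)$ and $x_j=1/g(t_j)$ are coordinates and $u$ is a unit in the remaining variables. This is smooth unless $|I|\geq 2$ and $|J|\ge2$. So the singular locus of $V$ has dimension at most $m-4$, and it is empty for $m=3$. In particular $V$ is normal and connected, hence irreducible. Since $m\geq3$, it maps onto the product of any two factors.

Cut $V$ by $m-3$ general very ample divisors of $(\Bbb P^1)^m$. The result is a smooth surface $S_0$ on which $dt_i\wedge dt_j\not\equiv0$ for $i\ne j$. It is an ample divisor in the smooth threefold cut out by the same divisors in $(\Bbb P^1)^m$. By the Lefschetz theorem $S_0$ is simply connected.

\smallskip
{\it Step 2: a branched cover.} Blow up $S_0$ to a surface $S_1$ on which $D=\bigcup_it_i^{-1}(B)$ has simple normal crossings. On each component $D_j$ of $D$, blow up two points that lie on no other component. Call the exceptional curves $E_j'$ and $E_j''$, and the new surface $S$. Let $\Gamma=\sum\Gamma_a$ be the reduced preimage of $D$. Give its components the weights
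$$n_a=6 \text{ on the strict transform of } D_j,\qquad n_a=2\text{ on }E_j',\qquad n_a=3\text{ on }E_j''.$$

We now apply Kawamata's covering construction [Ka81]. Choose a divisor $M$ such that all the $n_aM-\Gamma_a$ are very ample. Choose general curves $H_{a,1},H_{a,2}\in|n_aM-\Gamma_a|$, and let $H$ be their sum over all $a$. Then $\Gamma+H$ has simple normal crossings. Let $Y$ be the normalization of $S$ in the field obtained by adjoining, for all $a$ and $l$, an $n_a$-th root of a function with divisor $\Gamma_a+H_{a,l}-n_aM$.

The cover $Y\to S$ is Galois. Its ramification index is $n_a$ along $\Gamma_a$, $H_{a,1}$ and $H_{a,2}$, and it is unramified elsewhere. No point lies on all three of these curves. So the cover is locally obtained by extracting a root of the equation of each branch of $\Gamma+H$ separately, and $Y$ is smooth.

\smallskip
{\it Step 3: $\pi_1(Y)$ is finite.} Let $\Pi$ be the quotient of $\pi_1(S\setminus(\Gamma\cup H))$ by the relations $\gamma^{e}=1$, where $\gamma$ is a meridian of a component of $\Gamma+H$ and $e$ is the ramification index there. Then $\pi_1(Y)$ is a subgroup of $\Pi$. Let $\Pi_H\subset\Pi$ be the normal subgroup generated by the meridians of $H$.

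The group $\Pi/\Pi_H$ is a quotient of $\pi_1(S\setminus\Gamma)=\pi_1(S_1\setminus D)$. In the latter group, the meridians of $E_j'$ and $E_j''$ are conjugate to a meridian $\gamma_j$ of $D_j$. So $\gamma_j^2=\gamma_j^3=1$ in $\Pi/\Pi_H$, and hence $\gamma_j=1$ there. Thus $\Pi/\Pi_H$ is a quotient of $\pi_1(S_1)=1$.

By Nori's theorem $\Pi=\Pi_H$ is abelian. It is generated by finitely many meridians, each of finite order, so it is finite. The universal cover $X$ of $Y$ is therefore a simply connected smooth projective surface.

\smallskip
{\it Step 4: $w$ is holomorphic and of the 1st kind on $X$.} Let $x\in X$. Put $\nu=3$ if $x$ lies over one of the curves $E_j''$, and $\nu=2$ otherwise. The exceptional curves are disjoint, so $\nu$ divides the weight of each component of $\Gamma$ through the image of $x$. Hence the divisor of each $g(t_i)$ is divisible by $\nu$ near $x$, and $g(t_i)=y_i^\nu$ for meromorphic germs $y_i$. By (3.2) we can choose these so that $\prod y_i=1$. Then
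$$w=\phi_1\cdots\phi_m,\qquad \phi_i=\frac{dt_i}{t_i\,y_i}.$$
Each $\phi_i$ is closed, because $dy_i\wedge dt_i=0$. We check that it is holomorphic at $x$.

If $t_i(x)\notin B$, then $t_i$ and $y_i$ are units, and there is nothing to prove. If $t_i(x)=\pm\sqrt{-1}$, then $y_i$ is holomorphic and $dt_i/t_i$ is a unit times $d(y_i^\nu)$. So $\phi_i$ is a unit times $y_i^{\nu-2}dy_i$. If $t_i(x)$ is $0$ or $\infty$, then $1/y_i$ is holomorphic and $dt_i/t_i$ is a unit times $dy_i/y_i$. So $\phi_i$ is a unit times $d(1/y_i)$.

Thus $w$ is holomorphic and of the 1st kind on $X$. It has rank $m$ by step 1.
\enddemo

\noindent {\bf Remark:} Pull $w$ back to a product $X\times Z$. This shows that, for each $m\ge3$, every fundamental group of a projective manifold occurs for a projective manifold with a differential of the 1st kind of degree and rank $m$.

\subhead 3.3 Closed 2-differentials that need not be of the 1st kind\endsubhead

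Here $X$ is projective, with function field $K$. For a subfield $k\subset K$ containing $\Bbb C$, we write $\Omega_k$ for the space of rational 1-forms defined over $k$. We use two known results.

\smallskip
(E) Let $0\neq\omega\in\Omega_K$ satisfy $d\omega=\omega\wedge\eta$, with $\eta\in\Omega_K$ closed. After a finite extension of $K$, the form $\omega$ is a $K^*$-multiple either of a closed form, or of a form $dy+y\eta_0+\beta$. Here $y\in K$, and $\eta_0,\beta\in\Omega_k$ for a subfield $k$ of transcendence degree 1.

For $b_1(X)=0$ this is [CoPe14, theorem A]. In general it is the transversely affine case of [LPT16, theorem D]. The third alternative of that theorem, pull-back from a polydisk Shimura orbifold, is not needed here. Indeed, outside the first alternative the transverse projective structure is unique, and ours has solvable monodromy. The displayed form is the normal form of a transversely affine Riccati foliation after a base change [CoPe14, section 2].

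\smallskip
(F) ([BoDeO13, theorem 3.3].) Suppose that a holomorphic 2-differential of rank 2 on a projective manifold is a product of two closed meromorphic 1-forms. Then it has the form 1) or 2) of theorem 3.5, and the manifold has Albanese dimension at least 2.

\demo{Proof of theorem 3.5} Take a local decomposition $w=df_1df_2$. Over an extension of $K$ of degree at most 2, the quadratic form $w$ factors as $\omega_1\omega_2$. Near a general point,
$$df_1=F\omega_1,\qquad df_2=F^{-1}\omega_2$$
for a holomorphic germ $F$. The closed form $\eta=dF/F$ satisfies $d\omega_1=\omega_1\wedge\eta$ and $d\omega_2=-\omega_2\wedge\eta$. These linear equations determine $\eta$, because $\omega_1\wedge\omega_2\neq0$. So $\eta$ is rational over the same extension.

The main point is that $F$ is algebraic over $K$. Suppose that it is not. In steps 1 to 3 we freely replace $K$ by a finite extension, and $X$ by a smooth model mapping to it; $w$ stays holomorphic. We may also multiply $F$ by an element of $K^*$, adjusting the $\omega_i$.

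\smallskip
{\it Step 1: normal forms.} We show that, after such changes, one of the following holds:

(I) $df_1=d(Fy)$ with $y\in K$;

(II) $df_1=d(Fy)+F\beta$ with $y\in K$ and $\eta,\beta\in\Omega_k$, where $k\subset K$ has transcendence degree 1.

If the foliation of $\omega_1$ has a nonconstant rational first integral $t$, we may take $\omega_1=dt$. Then $\eta=b\,dt$ with $db\wedge dt=0$, and (II) holds with $y=0$ and $k=\Bbb C(t,b)$.

Suppose that there is no such first integral. If $\omega_1$ can be made closed, then $\eta=c\,\omega_1$, where $c$ is a rational first integral and hence a constant. It is nonzero because $F$ is transcendental, so (I) holds with $y=1/c$. If $\omega_1$ cannot be made closed, then by (E) we may take $\omega_1=dy+y\eta_0+\beta$. The closed form $\eta-\eta_0$ satisfies $(\eta-\eta_0)\wedge\omega_1=0$, so it must vanish. This gives (II).

The same alternative holds for $df_2$, with $F^{-1}$ in place of $F$.

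\smallskip
{\it Step 2: both factors are of type (I).} Suppose first that both are of type (II). Let $k_1,k_2$ be the two subfields, taken algebraically closed in $K$, with curves $C_1,C_2$. Let $F_1\in K^*F$ and $F_2\in K^*F^{-1}$ be the two normalizations, so that $F_1F_2\in K^*$.

If $k_1\ne k_2$, a general fiber of $X\to C_2$ contains a curve dominating $C_1$. On this curve $dF_1/F_1$ is the logarithmic differential of the rational function $F_1F_2$. Then $F_1$ is algebraic over $k_1$, which is excluded. So $k_1=k_2=k$. The logarithmic differential of $F_1F_2$ lies in $\Omega_k$, so $F_1F_2\in k$, and one normalization of $F$ serves for both factors.

Condition (I) does not depend on the normalization of $F$. So, unless both factors are already of type (I), we have a fibration $X\to C$ with $k=\Bbb C(C)$ and
$$\omega_1=dy_1+y_1\eta+\beta_1,\qquad \omega_2=dy_2-y_2\eta+\beta_2,\qquad \eta,\beta_1,\beta_2\in\Omega_k .$$
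The functions $y_1,y_2$ are not both in $k$, since $w$ has rank 2. Say $y_1$ has a pole along a prime divisor $D$ dominating $C$. Then $\omega_1$ has a pole along $D$. Since $w$ is holomorphic, $\omega_2$ vanishes along $D$. So $y_2$ has no pole along $D$, and $b=y_2|_D$ satisfies
$$db-b\eta+\beta_2=0 .$$
This equation shows that $b$ is algebraic over $k$. Two conjugates of $b$ differ by an algebraic solution of $dy=y\eta$, and such a solution is zero because $F$ is transcendental. Hence $b\in k$.

Replacing $y_2$ by $y_2-b$ makes $\beta_2=0$. The new $y_2$ is nonzero and vanishes along $D$, so it too has a pole along a divisor dominating $C$. The symmetric argument makes $\beta_1=0$.

\smallskip
{\it Step 3: a contradiction.} We now have $df_1=d(Fy_1)$ and $df_2=d(y_2/F)$. Put $t=1/(y_1y_2)$, $\alpha_1=dy_1/y_1+\eta$ and $\alpha_2=dy_2/y_2-\eta$. The $\alpha_i$ are closed rational forms, and
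$$\alpha_1\alpha_2=t\,w,\qquad \alpha_1+\alpha_2=-dt/t. \tag 3.3$$
Since $\alpha_1\wedge\alpha_2\ne0$, the function $t$ is not constant. Blow up so that $t$ is a morphism to $\Bbb P^1$ and $t^{-1}(0)$ has simple normal crossings. Let $T$ be a connected component of the reduced fiber over $0$.

Let $\xi$ be a local vector field tangent to $T$. By (3.3), the functions $\alpha_1(\xi)$ and $\alpha_2(\xi)$ are the roots of a monic polynomial with holomorphic coefficients, so they are holomorphic. Thus the $\alpha_i$ are sections of the vector bundle $\Omega^1_X(\log T)$ near $T$. At each point of $T$, their product in the symmetric square of this bundle is zero and their sum is not. So exactly one of them vanishes at that point. As $T$ is connected, it is the same one at all points, say $\alpha_1$.

It follows that $\alpha_1$ is holomorphic near $T$ and pulls back to zero on every component of $T$. As in the proof of proposition 3.1, it has a holomorphic primitive on a neighborhood of $T$. This primitive is constant on the compact connected components of the nearby fibers of $t$. So $\alpha_1\wedge dt=0$, and (3.3) gives $\alpha_1\wedge\alpha_2=0$. This contradiction shows that $F$ is algebraic.

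\smallskip
{\it Step 4: conclusion.} Return to the original $X$ and $K$. Let $K'$ be the finite extension of $K$ generated by the coefficients of $df_1$ and $df_2$ in a basis of $\Omega_K$. Every conjugate of the pair $(df_1,df_2)$ is a pair of closed forms with product $w$. By (1.2), and since two distinct foliations have no abelian relation, it equals $(c\,df_1,c^{-1}df_2)$ up to order, with $c\in\Bbb C^*$. So $K'/K$ is Galois, and its group $G$ is a finite subgroup of $O(2,\Bbb C)$. Hence $G$ is cyclic or dihedral.

Near a point of $X^\circ$, all branches of the $df_i$ are constant multiples of the factors of a holomorphic decomposition, so they are single valued. Thus the normalization of $X$ in $K'$ is unramified over $X^\circ$. Let $X'$ be an equivariant resolution of it that leaves the smooth part unchanged. On $X'$ the differential is a product of two closed meromorphic forms, so (F) gives 1) or 2), and $b_1(X')>0$. The set $\pi^{-1}(X^\circ)$ contains a Zariski open set, so its fundamental group maps onto $\pi_1(X')$. This proves the statement on $\pi_1(X^\circ)$.

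It remains to see that, on some generically finite Galois cover of $X$, $w$ is a quadratic polynomial in holomorphic 1-forms. Averaging over the Galois group then gives an invariant differential on the Albanese variety of the cover that induces $w$. In case 1) there is nothing to prove. In case 2), $p^*(\varphi\mu)=\pi^*w-u\,p^*\mu$ is holomorphic, so the quadratic differential $\varphi\mu$ has at most simple poles. It becomes holomorphic on a nonhyperelliptic cover of $C$, of genus $\ge3$, ramified at all points over these poles. There it is a quadratic polynomial in holomorphic 1-forms, by Max Noether's theorem. A base change followed by a Galois closure gives the required cover of $X$.
\enddemo

\noindent {\bf Remark:} Ramification cannot be avoided in theorem 3.5. By [BoDeO11] there is a simply connected projective manifold $Z$ with a nonzero closed 2-differential of rank 1. Let $w_1,w_2$ be its two pull-backs to $Z\times Z$. At a general point $w_j=(du_j)^2$, so $w_1-w_2=d(u_1-u_2)\,d(u_1+u_2)$ is closed of rank 2 on a simply connected manifold.

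\Refs
\widestnumber\key{BoDeO13}

\ref\key Be92 \by A. Beauville \paper Annulation du $H^1$ pour les fibr\'es en droites plats \jour Lecture Notes in Math. \vol 1507 \yr 1992 \pages 1--15\endref

\ref\key BoDeO11 \by F. Bogomolov, B. De Oliveira \paper Symmetric differentials of rank 1 and holomorphic maps \jour Pure Appl. Math. Q. \vol 7 \yr 2011 \pages 1085--1104\endref

\ref\key BoDeO13 \by F. Bogomolov, B. De Oliveira \paper Closed symmetric 2-differentials of the 1st kind \jour Pure Appl. Math. Q. \vol 9 \yr 2013 \finalinfo arXiv:1310.0061\endref

\ref\key BoDeO14 \by F. Bogomolov, B. De Oliveira \paper Local structure of closed symmetric 2-differentials \finalinfo arXiv:1410.1014\endref

\ref\key BuZa15 \by F. Buonerba, D. Zakharov \paper Closed symmetric 3-differentials on complex surfaces \finalinfo arXiv:1510.00430\endref

\ref\key Ca01 \by F. Campana \paper Ensembles de Green--Lazarsfeld et quotients r\'esolubles des groupes de K\"ahler \jour J. Algebraic Geom. \vol 10 \yr 2001 \pages 599--622\endref

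\ref\key Ca05 \by F. Campana \paper Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques \jour Manuscripta Math. \vol 117 \yr 2005 \pages 429--461\endref

\ref\key CoPe14 \by G. Cousin, J. V. Pereira \paper Transversely affine foliations on projective manifolds \jour Math. Res. Lett. \vol 21 \yr 2014 \pages 985--1014\endref

\ref\key De87 \by P. Deligne \paper Un th\'eor\`eme de finitude pour la monodromie \jour Progr. Math. \vol 67 \yr 1987 \pages 1--19\endref

\ref\key Dz08 \by T. Delzant \paper Trees, valuations and the Green--Lazarsfeld set \jour Geom. Funct. Anal. \vol 18 \yr 2008 \pages 1236--1250\endref

\ref\key FaPe26 \by G. Fazoli, J. V. Pereira \paper Abelian relations are Liouvillian \finalinfo arXiv:2609.21007\endref

\ref\key Gh00 \by \'E. Ghys \paper \`A propos d'un th\'eor\`eme de J.-P. Jouanolou concernant les feuilles ferm\'ees des feuilletages holomorphes \jour Rend. Circ. Mat. Palermo \vol 49 \yr 2000 \pages 175--180\endref

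\ref\key Ka81 \by Y. Kawamata \paper Characterization of abelian varieties \jour Compositio Math. \vol 43 \yr 1981 \pages 253--276\endref

\ref\key LPT16 \by F. Loray, J. V. Pereira, F. Touzet \paper Representations of quasi-projective groups, flat connections and transversely projective foliations \jour J. \'Ec. polytech. Math. \vol 3 \yr 2016 \pages 263--308\endref

\ref\key MaMo80 \by J.-F. Mattei, R. Moussu \paper Holonomie et int\'egrales premi\`eres \jour Ann. Sci. \'Ec. Norm. Sup. \vol 13 \yr 1980 \pages 469--523\endref

\ref\key MPP06 \by D. Mar\'\i n, J. V. Pereira, L. Pirio \paper On planar webs with infinitesimal automorphisms \finalinfo arXiv:math/0605066\endref

\ref\key No83 \by M. V. Nori \paper Zariski's conjecture and related problems \jour Ann. Sci. \'Ec. Norm. Sup. \vol 16 \yr 1983 \pages 305--344\endref

\ref\key PePi15 \by J. V. Pereira, L. Pirio \book An invitation to web geometry \publ Springer \yr 2015\endref

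\ref\key Si93 \by C. Simpson \paper Subspaces of moduli spaces of rank one local systems \jour Ann. Sci. \'Ec. Norm. Sup. \vol 26 \yr 1993 \pages 361--401\endref

\ref\key To00 \by B. Totaro \paper The topology of smooth divisors and the arithmetic of abelian varieties \jour Michigan Math. J. \vol 48 \yr 2000 \pages 611--624\endref

\endRefs
\enddocument
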